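\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Div}{div}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\gch}{\check{g}}
\newcommand{\defname}[1]{{\bfseries\itshape #1}}

\begin{document}

\title[Einstein metrics with no $C^2$ compactification]{A short construction of Poincar\'e--Einstein metrics with no $C^2$ compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}


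\begin{abstract}
Bahuaud and Lee showed that, in every dimension at least four, the ball carries an Einstein metric with quadratic hyperbolic curvature decay that has a $C^{1,1}$ conformal compactification but none of class $C^2$. We give a short proof. The metric is a small correction of an explicit one, and its rescaled Weyl curvature oscillates along a curve going to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, noncompact Riemannian manifold of dimension $n+1$. A \defname{conformal compactification} of $g$ consists of a compact manifold with boundary $N$ whose interior is $M$, and a function $\sigma$ on $N$, positive on $M$ and vanishing to first order on $\partial N$, such that $\sigma^2g$ extends to a continuous metric on $N$. The class of the compactification is the regularity of this extension. A metric that has a compactification is \defname{conformally compact}, and it is \defname{Poincar\'e--Einstein} if also $\Rc(g)=-ng$.

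Since neither $N$ nor $\sigma$ is given in advance, one would like to read the best possible regularity from the geometry of $g$. Write $r$ for the distance to a fixed compact set. The sectional curvatures of a Poincar\'e--Einstein metric with a $C^2$ compactification are $-1+O(e^{-2r})$, a condition called \defname{quadratic hyperbolic curvature decay} (QHCD) in \cite{BL}.

Curvature decay does give some regularity in return; see \cite{B,BG,Gicquaud,HQS}. In particular, Bahuaud and Gicquaud \cite{BG} obtained $C^{1,\alpha}$ compactifications, for all $\alpha<1$, of Einstein metrics with QHCD, under a convexity hypothesis (the existence of an essential subset). Confirming a suggestion of Gicquaud \cite{Gicquaud}, Bahuaud and Lee \cite{BL} showed that $C^2$ cannot be reached. This note gives a simpler proof of their theorem.

\begin{maintheorem}[Bahuaud--Lee]\label{thm:main}
Let $n\ge3$. On the $(n+1)$-dimensional ball there is a Poincar\'e--Einstein metric with QHCD that admits a conformal compactification of class $C^{1,1}$ and admits none of class $C^2$.
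\end{maintheorem}

The proof in \cite{BL} fills in an arbitrary $C^{1,1}$ metric near the round one on the sphere, which is more than the theorem requires and is not reproved here. To do so it extends to Lipschitz spaces the regularization operator of \cite{WAHM}, and it uses the intermediate H\"older spaces and curvature theorems of that paper. It then excludes $C^2$ compactifications by studying the boundary metric, through the Weyl tensor if $n>3$ and the Cotton tensor if $n=3$.

We need none of these tools, and we never examine the boundary metric. In the upper half-space we write down the metric
\begin{equation}\label{eq:ansatz}
y^{-2}\Big(|dx|^2+dy^2+2\chi\,f(x^3,y)\,dx^1dx^2\Big).
\end{equation}
Here $f$ is an explicit harmonic function on hyperbolic space, homogeneous of degree two, and $\chi$ is a cutoff that oscillates slowly between $0$ and $1$ as one approaches the origin. Because $\chi$ varies slowly, \eqref{eq:ansatz} is nearly Einstein, and a contraction argument makes it exactly so. Along the line $x=0$, $y=e^{-t}$, the Weyl tensor of the resulting metric satisfies
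\[
e^{2t}|W|=c\sin^2(\eps t)+O(\eps),\qquad c>0.
\]
A $C^2$ compactification would force the left side to converge. The argument is the same for all $n\ge3$. Beyond textbook material, it uses only Lee's linear Fredholm theorem \cite{Lee}, which is also used in \cite{BL}.

Several ingredients are borrowed. The correction step is the method of Graham and Lee \cite{GrahamLee}, in the Bianchi gauge of Biquard \cite{Biquard}, and we follow \cite{BL} in carrying it out with weight two. That a transverse perturbation $f\,dx^1dx^2$ obeys the scalar Laplace equation is familiar in AdS/CFT; see, for example, \cite{KSS}. Multiplying a solution of degree two by a slowly varying factor is the classical way to show that Schauder estimates fail in $C^2$ (cf.\ \cite[Chapter 4]{GT}), and localized quadratic perturbations with controlled Ricci curvature also appear in \cite{Cheng}. The linear system \eqref{eq:tractor} is the parallel tractor equation of \cite{BEG,Gover}.

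Section~\ref{sec:prelim} fixes notation and recalls the linear theory. Section~\ref{sec:obstruction} derives the necessary condition for a $C^2$ compactification. We estimate the metrics \eqref{eq:ansatz} in Section~\ref{sec:family}, correct them in Section~\ref{sec:einstein}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Analytic preliminaries}\label{sec:prelim}

Throughout, $n\ge3$ and $\alpha\in(0,1)$ are fixed.

\subsection{Function spaces}
Let $M=\{\xi\in\bR^{n+1}:|\xi|<1\}$ and $\rho=(1-|\xi|^2)/2$, so that $h=\rho^{-2}|d\xi|^2$ is the hyperbolic metric. We also use half-space coordinates $X=(x^1,\dots,x^n,y)$, in which
\[
h=y^{-2}|dX|^2,\qquad \rho=\frac{2y}{|x|^2+(1+y)^2}.
\]
They form a smooth chart on the closed ball minus one boundary point. On $U=\{y>0,\ |X|<1\}$ the functions $\rho$ and $y$ are comparable.

Let $C^{k,\alpha}_\mu$ be the space of symmetric $2$-tensors $\tau$ on $M$ for which
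\[
\|\tau\|_{k,\mu}=\sup_{p\in M}\rho(p)^{-\mu}\|\tau\|_{C^{k,\alpha}(B_p)}
\]
is finite, where $B_p$ is the hyperbolic unit ball about $p$, with normal coordinates. These are the weighted H\"older spaces of \cite{Lee}. By rescaling, a bound $\|\tau\|_{k,\mu}\le 1$ gives, for the components in the coordinates $X$,
\begin{equation}\label{eq:components}
y^m|\partial^m\tau_{ij}|\le Cy^{\mu-2}\quad\text{on $U$},\qquad m\le k.
\end{equation}
The same holds on all of $M$ in the coordinates $\xi$, with $\rho$ in place of $y$. Conversely, if a smooth $\tau$ vanishes outside $U$ and satisfies \eqref{eq:components} for $m\le k+1$, then $\|\tau\|_{k,\mu}\le C'$.

Let $\Delta_L$ be the Lichnerowicz Laplacian of $h$, and put $L=\frac12(\Delta_L+2n)$. Explicitly, $2L\tau=\nabla^*\nabla\tau-2\tau+2(\tr_h\tau)h$.

\begin{prop}[Lee]\label{prop:iso}
The operator $L\colon C^{2,\alpha}_2\to C^{0,\alpha}_2$ is an isomorphism.
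\end{prop}

\begin{proof}
Theorem C and Proposition D of \cite{Lee} state that, for $0<\mu<n$, the operator $L\colon C^{2,\alpha}_\mu\to C^{0,\alpha}_\mu$ is Fredholm of index zero, with kernel equal to its $L^2$ kernel. If $\tau\in L^2$ and $L\tau=0$, integration by parts gives $\|\nabla\tau\|_{L^2}^2\le2\|\tau\|_{L^2}^2$. The spectrum of the scalar Laplacian of $h$ begins at $n^2/4$, so Kato's inequality gives $\|\nabla\tau\|_{L^2}^2\ge\frac{n^2}4\|\tau\|_{L^2}^2$. As $n^2/4>2$, we get $\tau=0$.
\end{proof}

\subsection{Conformal changes}
Denote the Weyl tensor of a metric $g$ by $W(g)$, and its Schouten tensor by $P(g)=\frac1{n-1}\big(\Rc(g)-\frac1{2n}\mathrm{Scal}(g)\,g\big)$. Set
\[
E(g)=\Rc(g)+ng,\qquad A(g)=P(g)+\tfrac12g.
\]
Then $E=(n-1)A+(\tr_gA)g$, so $E=0$ exactly when $A=0$. For $\gtil=\sigma^2g$, the standard transformation laws \cite[1.159]{Besse} read
\begin{gather}
A(g)=P(\gtil)+\frac{\widetilde\nabla d\sigma}{\sigma}-\frac{|d\sigma|^2_{\gtil}-1}{2\sigma^2}\,\gtil,\label{eq:schouten}\\
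|W(g)|_g=\sigma^2\,|W(\gtil)|_{\gtil}.\label{eq:weyl}
\end{gather}

\section{An obstruction}\label{sec:obstruction}

In this section $g$ is a smooth metric on $M$ with $E(g)=0$, and $(N,\sigma)$ is any conformal compactification of $g$. We use only that $\sigma$ is continuous on $N$ with zero set $\partial N$. The first lemma is standard when $\sigma$ is smooth up to the boundary.

\begin{lemma}\label{lem:sigma}
Suppose that $\gtil=\sigma^2g$ is $C^2$ on $M$ and has bounded curvature. Then there are positive constants $a$ and $C$ such that
\[
\big|\,|d\log\sigma|_g-1\big|\le a\sigma,\qquad C^{-1}e^{-r}\le\sigma\le Ce^{-r}.
\]
\end{lemma}

\begin{proof}
The function $\sigma$ is $C^2$ on $M$. Put $\lambda=(|d\sigma|_{\gtil}^2-1)/(2\sigma)$. Then
\begin{equation}\label{eq:tractor}
\widetilde\nabla d\sigma=\lambda\gtil-\sigma P(\gtil),\qquad
d\lambda=-P(\gtil)(\operatorname{grad}_{\gtil}\sigma,\cdot\,).
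\end{equation}
The first equation is \eqref{eq:schouten}, and the second follows from it by differentiating the definition of $\lambda$. Thus $Z=(\sigma,d\sigma,\lambda)$ satisfies $|\widetilde\nabla Z|_{\gtil}\le C|Z|_{\gtil}$. Since $(M,\gtil)$ has finite diameter, $Z$ is bounded by Gr\"onwall's inequality. The bound on $\lambda$ gives the first estimate, because $|d\sigma|_{\gtil}=|d\log\sigma|_g$.

It follows that $\log\big(\sigma/(1+a\sigma)\big)$ is $1$-Lipschitz for $g$, whence $\sigma\ge C^{-1}e^{-r}$. Outside the compact set $K=\{\sigma\ge1/(2a)\}$, the function $\varphi=\log\big(\sigma/(1-a\sigma)\big)$ satisfies
\[
|d\varphi|_g\ge1,\qquad \log\sigma\le\varphi\le-\log a.
\]
The unit-speed gradient curve of $\varphi$ from a point $p\notin K$ stays in the compact set $\{\sigma\ge\sigma(p)\}$, so it reaches $K$ within length $-\log a-\log\sigma(p)$. Hence $r\le-\log\sigma+C$.
\end{proof}

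\begin{prop}\label{prop:obstruction}
Suppose that $g$ has a $C^2$ conformal compactification. If a smooth curve $\gamma\colon[0,\infty)\to M$ satisfies
\begin{equation}\label{eq:ray}
|\gamma'(t)|_g\le1+Ce^{-t},\qquad r(\gamma(t))\ge t-C,
\end{equation}
then $e^{2t}|W(g)|_g(\gamma(t))$ converges as $t\to\infty$.
\end{prop}

\begin{proof}
Let $(N,\sigma)$ be the compactification. By Lemma~\ref{lem:sigma}, $\sigma(\gamma(t))\le Ce^{-t}$. So $F(t)=t+\log\sigma(\gamma(t))$ is bounded above, and
\[
F'(t)\ge1-|d\log\sigma|_g\,|\gamma'|_g\ge-Ce^{-t}.
\]
Therefore $F(t)-Ce^{-t}$ is nondecreasing and bounded above, and $F$ converges. Also, the $\gtil$-length $\int\sigma|\gamma'|_g\,dt$ of $\gamma$ is finite, so $\gamma(t)$ converges in $N$. By \eqref{eq:weyl},
\[
e^{2t}|W(g)|_g(\gamma(t))=e^{2F(t)}\,|W(\gtil)|_{\gtil}(\gamma(t)),
\]
and $|W(\gtil)|_{\gtil}$ is continuous on $N$.
\end{proof}

\section{A family of approximate solutions}\label{sec:family}

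From now on $\eps>0$ is small and constants are independent of $\eps$. For functions on $U$, write $\phi=\cO(\psi)$ if $y^m|\partial^m\phi|\le C_m\psi$ for every $m\ge0$. For tensors, this refers to the components in the coordinates $X$. By the Leibniz rule, $\cO(\psi_1)\cO(\psi_2)=\cO(\psi_1\psi_2)$.

Write $z=x^3$, and let $f$ be the following Poisson integral:
\[
f(z,y)=\frac12\int_{-z/y}^\infty(z+ty)^2\kappa(t)\,dt,\qquad \kappa(t)=(1+t^2)^{-(n+1)/2}.
\]
It converges because $n\ge3$.

\begin{lemma}\label{lem:f}
The function $f$ has the following properties.
\begin{enumerate}
\item $f_{zz}+f_{yy}=(n-1)f_y/y$.
\item $f=\cO(|X|^2)$, $\partial f=\cO(|X|)$, and $\partial^2f=\cO(1)$.
\item On $\{z=0\}$, the Hessian $\partial^2f$ is constant and $f_{zy}=1/(n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating under the integral sign, we find that $f_{zz}$, $f_{zy}$, $f_{yy}$ are the values at $s=z/y$ of
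\[
a_j(s)=\int_{-s}^\infty t^j\kappa(t)\,dt,\qquad j=0,1,2.
\]
This gives (3). Since $(n-1)t\kappa=-\big((1+t^2)\kappa\big)'$, integration by parts gives (1):
\[
(n-1)f_y=(n-1)\int_{-z/y}^\infty(z+ty)\,t\kappa\,dt=y\int_{-z/y}^\infty(1+t^2)\kappa\,dt.
\]
Finally, $|a_j^{(m)}(s)|\le C_m(1+|s|)^{-m}$ for all $m\ge0$, and $y\partial_z$ and $y\partial_y$ act on functions of $s$ as $d/ds$ and $-s\,d/ds$. Thus $\partial^2f=\cO(1)$. The rest of (2) follows, as $|f|\le C|X|^2$, $|\partial f|\le C|X|$, and $y\le|X|$.
\end{proof}

Fix a smooth $\eta\colon\bR\to[0,1]$ with $\eta(s)=0$ for $s\ge-1$ and $\eta(s)=\sin^2s$ for $s\le-2$. Define
\[
\chi=\eta(\eps\log|X|),\qquad u=\chi f,\qquad S=dx^1\otimes dx^2+dx^2\otimes dx^1,\qquad v=y^{-2}uS.
\]
Then $v$ is smooth on $M$, and $h+v$ is the metric \eqref{eq:ansatz}. The function $\chi$ is supported where $|X|\le e^{-1/\eps}\le\eps$, and
\[
\chi=\cO(1),\qquad \partial\chi=\cO\big(\eps|X|^{-1}\big),\qquad \partial^2\chi,\ \chi_y/y=\cO\big(\eps|X|^{-2}\big).
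\]
The last estimate holds because $\chi_y/y=\eps\eta'(\eps\log|X|)\,|X|^{-2}$. With Lemma~\ref{lem:f}(2), these give
\begin{equation}\label{eq:u}
u,\ \partial u=\cO(\eps),\qquad \partial^2u=\chi\,\partial^2f+\cO(\eps),\qquad \frac{u_y}y=\chi\frac{f_y}y+\cO(\eps).
\end{equation}

Recall that the curvature tensor of a metric $|dX|^2+b$ equals
\begin{equation}\label{eq:linear}
\mathcal R(b)_{ijkl}=\tfrac12\big(\partial_j\partial_kb_{il}+\partial_i\partial_lb_{jk}-\partial_i\partial_kb_{jl}-\partial_j\partial_lb_{ik}\big)
\end{equation}
plus terms quadratic in $\partial b$, with coefficients from the inverse metric. Put $T=\mathcal R(fS)$. This tensor is $\cO(1)$ and does not depend on $\eps$.

\begin{prop}\label{prop:approx}
We have $\|v\|_{2,0}\le C\eps$ and $\|E(h+v)\|_{0,2}\le C\eps$.
\end{prop}

\begin{proof}
The first bound follows from $u=\cO(\eps)$. For the second, put $\gch_\eps=y^2(h+v)=|dX|^2+uS$. By \eqref{eq:u} and \eqref{eq:linear},
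\[
\Rm(\gch_\eps)=\chi T+\cO(\eps).
\]
The tensor $fS$ has zero Euclidean trace and divergence, since $f$ does not depend on $x^1$ or $x^2$. So the Euclidean Ricci contraction of $T$ is $-\frac12(f_{zz}+f_{yy})S$, which is trace-free. By Lemma~\ref{lem:f}(1),
\[
P(\gch_\eps)=-\frac{\chi f_y}{2y}\,S+\cO(\eps).
\]
With respect to $\gch_\eps$, we have $|dy|=1$, and the Hessian of $y$ is $\frac12\partial_y\gch_\eps=\frac12u_yS$. Hence \eqref{eq:schouten} and \eqref{eq:u} give
\[
A(h+v)=P(\gch_\eps)+\frac{u_y}{2y}\,S=\cO(\eps).
\]
Thus $E(h+v)=\cO(\eps)$. This tensor vanishes outside $U$, so the claim follows from the converse to \eqref{eq:components} with $\mu=2$.
\end{proof}

\section{Einstein metrics}\label{sec:einstein}

For a metric $g$, let $\delta_g^*$ be the symmetrized covariant derivative on $1$-forms, and let $\beta_g\tau=-\Div_g\tau+\frac12d\tr_g\tau$ be the Bianchi operator. We use three standard identities (see \cite{Besse,Biquard}):
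\begin{equation}\label{eq:gauge}
DE_h=L-\delta_h^*\beta_h,\qquad \beta_gE(g)=0,\qquad 2\beta_g\delta_g^*=\nabla^*\nabla-\Rc(g).
\end{equation}

\begin{prop}\label{prop:correct}
For small $\eps$ there is a smooth symmetric $2$-tensor $w$ with $\|w\|_{2,2}\le C\eps$ such that $g=h+v+w$ satisfies $g\ge\frac12h$ and $E(g)=0$.
\end{prop}

\begin{proof}
Consider
\[
Q(w)=E(g)+\delta_g^*\beta_hw,\qquad g=h+v+w.
\]
Its linearization $DQ_w$ is a second-order operator. On each ball $B_p$, the coefficients are smooth functions, independent of $p$, of the position and the $2$-jets of $v$ and $w$. When $v=w=0$ this operator is $L$, by \eqref{eq:gauge}. So for $v$ and $w$ small in $C^{2,\alpha}_0$,
\[
\|(DQ_w-L)\tau\|_{0,2}\le C\big(\|v\|_{2,0}+\|w\|_{2,0}\big)\|\tau\|_{2,2}.
\]
Moreover $\|w\|_{2,0}\le\|w\|_{2,2}$, and $\|Q(0)\|_{0,2}\le C\eps$ by Proposition~\ref{prop:approx}. By Proposition~\ref{prop:iso}, for small $\eps$ the map $w\mapsto w-L^{-1}Q(w)$ is therefore $\frac12$-Lipschitz on a fixed small ball about $0$ in $C^{2,\alpha}_2$, and moves $0$ by at most $C\eps$. It has a fixed point $w$ with $\|w\|_{2,2}\le2C\eps$, and $Q(w)=0$.

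For small $\eps$ we have $g\ge\frac12h$ and $\Rc(g)<0$, and the quasilinear system $Q(w)=0$ is elliptic. Thus $w$ is smooth by interior regularity. Put $\omega=\beta_hw$. Applying $\beta_g$ to $Q(w)=0$ and using \eqref{eq:gauge}, we get $\nabla^*\nabla\omega=\Rc(g)\omega$, so $|\omega|_g^2$ is subharmonic for $g$. It is $O(\rho^4)$, so it vanishes by the maximum principle. Hence $E(g)=Q(w)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $g=h+v+w$ be given by Proposition~\ref{prop:correct}. It is Einstein, and it is complete because $g\ge\frac12h$.

\subsection*{The $C^{1,1}$ compactification}
We have
\[
\rho^2g=|d\xi|^2+(\rho/y)^2uS+\rho^2w.
\]
The middle term is supported in $\{|X|\le\eps\}$, where $\rho/y$ and the change of coordinates are smooth up to the boundary. By \eqref{eq:u}, its derivatives of order at most two are bounded. The same is true of $\rho^2w$, by \eqref{eq:components} in the coordinates $\xi$. As the ball is convex, $\rho^2g$ extends to a $C^{1,1}$ tensor on its closure. The extension is a metric because $\rho^2g\ge\frac12|d\xi|^2$.

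\subsection*{Curvature decay}
These bounds also show that $\rho^2g$ has bounded curvature. Lemma~\ref{lem:sigma} with $\sigma=\rho$ gives
\begin{equation}\label{eq:rho}
C^{-1}e^{-r}\le\rho\le Ce^{-r}.
\end{equation}
Since $g$ is Einstein, its sectional curvatures differ from $-1$ by at most $|W(g)|_g$. By \eqref{eq:weyl}, $|W(g)|_g\le C\rho^2\le Ce^{-2r}$. So $g$ has QHCD.

\subsection*{No $C^2$ compactification}
Let $\gamma(t)$ be the point $x=0$, $y=e^{-t}$. Then $|\gamma'|_h=1$ and $v(\gamma',\gamma')=0$, so $|\gamma'|_g^2=1+O(e^{-2t})$. Together with \eqref{eq:rho} and $\rho\le2y$, this shows that $\gamma$ satisfies \eqref{eq:ray}.

Put $\gch=y^2g=|dX|^2+uS+y^2w$. By \eqref{eq:components}, the tensor $y^2w$ and its derivatives of order at most two are $O(\eps)$ on $U$. So \eqref{eq:u} and \eqref{eq:linear} give $\gch=|dX|^2+O(\eps)$ and $\Rm(\gch)=\chi T+O(\eps)$. It follows that
\[
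|W(\gch)|_{\gch}=\chi\,|T^W|+O(\eps)\quad\text{on $U$},
\]
where $T^W$ is the Weyl part of $T$ with respect to $|dX|^2$. By Lemma~\ref{lem:f}(3), $T$ is constant along $\gamma$. A curvature tensor agrees with its Weyl part on four mutually orthogonal vectors, so along $\gamma$,
\[
T^W(\partial_1,\partial_3,\partial_2,\partial_y)=T(\partial_1,\partial_3,\partial_2,\partial_y)=-\tfrac12f_{zy}=-\frac1{2(n-1)}.
\]
Thus $|T^W|$ is a constant $c>0$ along $\gamma$, depending only on $n$. Applying \eqref{eq:weyl} with $\sigma=y$, we obtain
\[
\Big|\,e^{2t}|W(g)|_g(\gamma(t))-c\sin^2(\eps t)\Big|\le C\eps\qquad\text{for }t\ge2/\eps,
\]
with $C$ independent of $t$ and $\eps$. Fix $\eps$ so small that $C\eps<c/3$. Then $e^{2t}|W(g)|_g(\gamma(t))$ has no limit as $t\to\infty$. By Proposition~\ref{prop:obstruction}, $g$ has no $C^2$ conformal compactification. \qed

\end{document}
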